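\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Int}{\mathrm{Int}(\triangle)}

\title{Periodic orbits of a Lotka-Volterra map\\ via a two-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, which can be checked by hand, of the theorem of Gasull and Ma\~nosa that the map $T(x,y)=(x(4-x-y),xy)$ has exactly two orbits of period $5$ and three of period $6$ inside its invariant triangle. One elementary identity replaces the resultants, the Sturm sequences and the examination of boxes. The argument classifies the interior periodic orbits of every period: they are in bijection with the cycles of the logistic map $x(4-x)$ whose points have product less than $1$.
\end{abstract}

\section{Introduction and main results}

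The periodic points of a polynomial map solve algebraic systems whose degree usually grows exponentially with the period. A fixed point theorem may show that some of these points exist, but an exact count also requires a way of excluding all other candidates. In this work we do so, without elimination, for the Lotka-Volterra map
\[
T(x,y)=\big(x(4-x-y),\,xy\big)
\]
on the triangle $\triangle=\{x\ge0,\ y\ge0,\ x+y\le4\}$.

The study of this map was proposed by A.~N.~Sharkovski\u{\i} \cite{S}, and G.~\'Swirszcz answered some of his questions in \cite{Sw}. In 2006, F.~Balibrea, J.~L.~Garc\'{\i}a Guirao, M.~Lampart and J.~Llibre \cite{BGLL} excluded the periods $2$ and $3$ from $\Int$ and found orbits of periods $4$ and $5$. In 2018, A.~Gasull and V.~Ma\~nosa gave several independent applications of the Poincar\'e-Miranda theorem \cite{GM}. Our subject is the classification theorem of that paper, \cite[Thm.~5]{GM}.

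\begin{teo}[Gasull-Ma\~nosa]\label{T-56}
In $\Int$ the map $T$ has:
\begin{enumerate}
\item[(a)] exactly two periodic orbits of minimal period $5$;
\item[(b)] exactly three periodic orbits of minimal period $6$. With $u=(3-\sqrt5)/2$ and $v=3-u$, one of these is
\[
(u,1)\to(1,u)\to(v,u)\to(v,1)\to(1,v)\to(u,v)\to(u,1).
\]
\end{enumerate}
\end{teo}

The proof in \cite{GM}, the only one we know of, is computer assisted. It takes resultants of polynomials of degrees $31$ and $63$ and isolates their roots by Sturm's method. It then examines $352$ and $736$ boxes, with sides at most $10^{-40}$ and $10^{-100}$ respectively.

We compare instead the periodic points in $\Int$, called \emph{interior}, with those on the side $y=0$, called \emph{lower}. On that side $T$ is the logistic map $f(x)=x(4-x)$, whose cycles are explicit. For $p\in\triangle$ write
\[
T^j(p)=(x_j,y_j),\qquad \lambda_n(p)=x_0x_1\cdots x_{n-1}.
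\]
The \emph{itinerary} of $p$ is the sequence of the signs of $x_j-2$, $j\geq0$. A lower point $q=T^n(q)$ is called a \emph{saddle} if $\lambda_n(q)<1$. This condition depends only on the orbit of $q$, and not on the period $n$ chosen.

\begin{teo}\label{T-all}
Each interior periodic point has the same itinerary as exactly one lower periodic point. This correspondence is a bijection from the interior periodic points onto the lower saddles. It commutes with $T$, and therefore preserves orbits and minimal periods.
\end{teo}

The comparison of lower and interior points through their itineraries is due to P.~Mali\v{c}k\'y \cite{M08,M12}, and his work is the closest to ours. He proved that every lower saddle shares its itinerary with some interior periodic point, and he gave a condition that excludes certain itineraries. His existence theorem yields lower bounds for the number of orbits. For an exact count one must also know that the interior point is unique, and that every lower point which is not a saddle lacks an interior partner. We have not found these two facts proved in the literature. Both follow in a few lines from the identity in Lemma~\ref{L-id}, which is the new ingredient of this paper.

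We include a proof of Mali\v{c}k\'y's theorem, so the only external result we need is Brouwer's theorem: \emph{a continuous map of a closed triangle into itself has a fixed point.}

Section~\ref{S-all} contains the proof of Theorem~\ref{T-all}. In Section~\ref{S-56} we deduce Theorem~\ref{T-56} by deciding which of the fifteen logistic cycles of periods $5$ and $6$ are saddles.

\section{Interior and lower periodic orbits}\label{S-all}

Put $z=4-x-y$, so that $\triangle=\{x,y,z\ge0\}$. Along an orbit,
\begin{equation}\label{E-xyz}
x_{j+1}=x_jz_j,\qquad y_{j+1}=x_jy_j,\qquad z_{j+1}=(2-x_j)^2.
\end{equation}
In particular $T(\triangle)\subset\triangle$. Writing $O$ for the fixed point $(0,0)$, we also have
\[
x_j=2\ \Longrightarrow\ z_{j+1}=0\ \Longrightarrow\ x_{j+2}=0\ \Longrightarrow\ T^{j+3}(p)=O.
\]
Hence, on a periodic orbit other than $\{O\}$, we have $x_j>0$, $z_j>0$ and $x_j\ne2$ for all $j$. Such an orbit is lower if $y_0=0$ and interior if $y_0>0$. Since $y_n=\lambda_n(p)y_0$,
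\begin{equation}\label{E-one}
\lambda_n(p)=1\quad\text{for every interior point } p=T^n(p).
\end{equation}

The classical substitution $x=4\sin^2(\pi\theta)$, $0\le\theta\le1/2$, conjugates $f$ to the tent map $\tau(\theta)=\min(2\theta,1-2\theta)$, and $x=2$ corresponds to $\theta=1/4$. It follows that
\begin{itemize}
\item[$(*)$] each $n$-periodic sequence of signs $\pm$ is the itinerary of exactly one lower periodic point, and this point is fixed by $T^n$.
\end{itemize}
Indeed, compose the inverse branches $\theta/2$ and $(1-\theta)/2$ of $\tau$ as the first $n$ signs prescribe. The result is a contraction of $[0,1/2]$, and its fixed point has the required itinerary. Uniqueness holds because $\tau$ doubles distances on each side of $1/4$.

Theorem~\ref{T-all} will be a consequence of the next two propositions.

\begin{propo}\label{P-upper}
Let $p\neq\tilde p$ be fixed points of $T^n$ in $\triangle$ with the same itinerary. If $p$ is interior, then $\lambda_n(\tilde p)<1$.
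\end{propo}

\begin{propo}[Mali\v{c}k\'y]\label{P-exist}
Every lower saddle has the same itinerary as some interior periodic point.
\end{propo}

For the first one we use the following function of two points $p=(x,y)$ and $\tilde p=(\tilde x,\tilde y)$ of $\triangle$:
\[
N(p,\tilde p)=4-\sqrt{x\tilde x}-\sqrt{z\tilde z}.
\]
By the inequality of arithmetic and geometric means, $N(p,\tilde p)\ge(y+\tilde y)/2$.

\begin{lem}\label{L-id}
If $(2-x)(2-\tilde x)\ge0$, then
\[
N\big(T(p),T(\tilde p)\big)=\sqrt{x\tilde x}\;N(p,\tilde p)+2\big(\sqrt x-\sqrt{\tilde x}\big)^2.
\]
\end{lem}

\begin{proof}
By \eqref{E-xyz} and the hypothesis, the left-hand side is $4-\sqrt{x\tilde xz\tilde z}-(2-x)(2-\tilde x)$. So both sides equal $2x+2\tilde x-x\tilde x-\sqrt{x\tilde xz\tilde z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-upper}]
Suppose that $\lambda_n(\tilde p)\ge1$. Then all the $x_j$ and $\tilde x_j$ are positive. So are the numbers $N_j=N(T^j(p),T^j(\tilde p))$, because $N_j\ge y_j/2$. Lemma~\ref{L-id} gives $N_{j+1}/N_j\ge\sqrt{x_j\tilde x_j}$, with equality only if $x_j=\tilde x_j$. Multiplying over a period and using \eqref{E-one},
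\[
1=\frac{N_n}{N_0}\ge\sqrt{\lambda_n(p)\lambda_n(\tilde p)}\ge1.
\]
Thus equality holds at every step, and $x_j=\tilde x_j$ for all $j$. Then also $z_0=x_1/x_0=\tilde x_1/\tilde x_0=\tilde z_0$. Hence $p=\tilde p$, a contradiction.
\end{proof}

The identity has a geometric meaning, which explains the choice of $N$ but is not needed in the proofs. The map $p\mapsto(a,b,c)=(\sqrt x,\sqrt z,2)/\sqrt y$ embeds $\Int$ in the hyperboloid $c^2-a^2-b^2=1$, and $N(p,\tilde p)/\sqrt{y\tilde y}$ is the hyperbolic cosine of the distance in this model of the hyperbolic plane. By Lemma~\ref{L-id}, $T$ does not decrease this distance on either side of the line $x=2$.

For Proposition~\ref{P-exist} we combine the inverse branches of $T$ with Brouwer's theorem. As far as we know this is also Mali\v{c}k\'y's strategy, and we claim no novelty for it.

\begin{proof}[Proof of Proposition \ref{P-exist}]
Let $q=T^n(q)$ be a lower saddle with itinerary $(s_j)$. If $q=O$, take the fixed point $(1,2)$. Otherwise, by $(*)$, some $s_j$ is $+$. It suffices to treat one point of the orbit of $q$, so we may assume that $s_{n-1}=+$.

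For $(x,y)\in\triangle$ set
\[
S_\pm(x,y)=(\xi,\,y/\xi),\qquad \xi=2\pm\sqrt z.
\]
Here $\xi>0$, except for $S_-$ at $O$, where we leave it undefined. Since $\xi(4-\xi)=x+y$, we have $4-\xi-y/\xi=x/\xi\ge0$. Hence $S_\pm$ takes values in $\triangle\setminus\{O\}$, and $T\circ S_\pm$ is the identity. As $s_{n-1}=+$, the composition
\[
G=S_{s_0}\circ S_{s_1}\circ\cdots\circ S_{s_{n-1}}:\triangle\to\triangle
\]
is defined and continuous on the whole triangle. It has the form
\[
G(x,y)=\Big(g(x,y),\,\frac{y}{m(x,y)}\Big),\qquad m=\lambda_n\circ G>0.
\]
A fixed point of $G$ is a fixed point of $T^n$ with itinerary $(s_j)$. We need one with $y>0$.

Define $H=(g,h)$, where $h(x,y)$ is the point of the interval $[0,4-g(x,y)]$ nearest to $y+1-m(x,y)$. Then $H$ maps $\triangle$ continuously into itself, so it has a fixed point $p=(x,y)$. In particular $g(p)=x$.

If $y=0$, then $G(p)=p$, and $p=q$ by $(*)$. But then $1-m(p)=1-\lambda_n(q)>0$ and $4-g(p)=z>0$. This gives $y=h(p)>0$, a contradiction.

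Therefore $y>0$, and so $y=\min\big(y+1-m(p),\,4-x\big)$. It follows that $m(p)\le1$. If $m(p)<1$, then $y=4-x$ and $x+y/m(p)>4$, contrary to $G(p)\in\triangle$. Hence $m(p)=1$ and $G(p)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-all}]
By $(*)$ the correspondence is well defined. It commutes with $T$ because $T$ shifts itineraries. By Proposition~\ref{P-upper} its values are saddles, and by Proposition~\ref{P-exist} every saddle is a value. Finally, two distinct interior periodic points with the same itinerary would contradict Proposition~\ref{P-upper} and \eqref{E-one}, with $n$ a common period.
\end{proof}

\section{Periodic orbits of periods 5 and 6}\label{S-56}

\begin{proof}[Proof of Theorem \ref{T-56}]
By Theorem~\ref{T-all}, we have to count the lower saddle orbits of minimal period $n=5,6$. Since $\tau^n(\theta)$ is the distance from $2^n\theta$ to $\mathbb Z$, the nonzero fixed points of $\tau^n$ are the fractions $k/d$ with $d=2^n\pm1$ and $1\le k<d/2$. On the numerators, $\tau$ acts by $k\mapsto\min(2k,d-2k)$.

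The points of smaller period are $k=11$ for $d=33$; $k=7,9,14,18,21,27,28$ for $d=63$; and $k=13,26$ for $d=65$. The others form the fifteen cycles in the table, whose last column is explained in case D below.
\[
\begin{array}{|c|c|l|c|c|}
\hline
n&d&\text{Numerators }k&\text{Case}&\rho\\
\hline
5&31&1,2,4,8,15&\mathrm A&\\
 &  &3,6,12,7,14&\mathrm D&18/31\\
 &  &5,10,11,9,13&\mathrm D&30/31\\
\hline
5&33&1,2,4,8,16&\mathrm A&\\
 &  &3,6,12,9,15&\mathrm D&18/33\\
 &  &5,10,13,7,14&\mathrm D&30/33\\
\hline
6&63&1,2,4,8,16,31&\mathrm A&\\
 &  &3,6,12,24,15,30&\mathrm C&\\
 &  &5,10,20,23,17,29&\mathrm D&30\cdot60/63^2\\
 &  &11,22,19,25,13,26&\mathrm D&1\\
\hline
6&65&1,2,4,8,16,32&\mathrm A&\\
 &  &3,6,12,24,17,31&\mathrm B&\\
 &  &5,10,20,25,15,30&\mathrm D&30\cdot60/65^2\\
 &  &7,14,28,9,18,29&\mathrm D&42\cdot54/65^2\\
 &  &11,22,21,23,19,27&\mathrm D&1\\
\hline
\end{array}
\]
For each row we compare $\lambda_n=\prod_k4\sin^2(\pi k/d)$ with $1$.

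\medskip
\noindent\emph{Case A: saddles.} Since $2\pi/d<1/4$, the first three numbers $2\sin(\pi k/d)$ are less than $1/4$, $1/2$ and $1$. The others are at most $2$. Hence $\sqrt{\lambda_n}<2^{n-3}/8\le1$.

\medskip
\noindent\emph{Case B: a saddle.} From $\pi<3.1416$ we get $x_0<(6\pi/65)^2<0.29^2=0.0841$. As $f$ increases on $[0,2]$, we obtain in turn $x_1<0.33$, $x_2<1.22$ and $x_3<3.4$. Also
\[
x_4=4\sin^2\frac{17\pi}{65}=2+2\sin\frac{3\pi}{130}<2+\frac{3\pi}{65}<2.15,
\]
and $x_5<4$. Thus
\[
\lambda_6<(0.0841\cdot0.33\cdot1.22)\,(3.4\cdot2.15\cdot4)<0.034\cdot29.24<1.
\]

\medskip
\noindent\emph{Case C: not a saddle.} For odd $r$, evaluating $1+t+\dots+t^{r-1}$ at $t=1$ gives
\[
r=\prod_{\ell=1}^{r-1}\big|1-e^{2\pi i\ell/r}\big|=\prod_{\ell=1}^{(r-1)/2}4\sin^2\frac{\pi\ell}{r}.
\]
The cycle consists of the fractions $\ell/21$ with $1\le\ell\le10$ and $\ell$ divisible by neither $3$ nor $7$. Taking $r=21,7,3$, we find $\lambda_6=21/(7\cdot3)=1$.

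\medskip
\noindent\emph{Case D: not saddles.} The function $2\sin(\pi\theta)$ is at least $6\theta$ on $[0,1/6]$, by concavity. It is at least $1$ on $[1/6,1/2]$ and at least $\sqrt3$ on $[1/3,1/2]$. Each of these rows has at least two numerators $k\ge d/3$. Hence $\sqrt{\lambda_n}\ge3\rho$, where $\rho$ is the product of $6k/d$ over the numerators $k<d/6$ of the row. The table shows that $\rho>1/3$ in every case.

\medskip
The saddles are therefore the rows of cases A and B: two of period $5$ and three of period $6$.

It remains to check the explicit orbit. From $u+v=3$ and $uv=1$ we get $(u,1)\to(1,u)\to(v,u)\to(v,1)$, and exchanging $u$ and $v$ gives the other three arrows. The triples $(x,y,z)$ of these points are the six permutations of $(u,1,v)$. Since $0<u<1<v$, the points are distinct and interior.
\end{proof}

\subsection{Determination of the itineraries}

The proof also identifies the five orbits, because $x_j>2$ on a lower cycle exactly when the corresponding numerator exceeds $d/4$. By Theorem~\ref{T-all}, each orbit is the only interior periodic orbit with its itinerary. The last column gives its name in \cite[Sec.~4.1 and 4.2]{GM}.
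\[
\begin{array}{|c|c|l|l|}
\hline
\text{Period}&\text{Lower point }\theta&\text{Itinerary}&\text{Name}\\
\hline
5&1/33&(-,-,-,-,+)&\text{Orbit 1}\\
5&1/31&(-,-,-,+,+)&\text{Orbit 2}\\
\hline
6&1/65&(-,-,-,-,-,+)&\text{Orbit 1}\\
6&3/65&(-,-,-,+,+,+)&\text{Orbit 2}\\
6&1/63&(-,-,-,-,+,+)&\text{Orbit 3 (explicit)}\\
\hline
\end{array}
\]

\end{document}
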